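\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\sc Large Solutions for a One-Dimensional Gas with General
Density- and Temperature-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the one-dimensional Navier--Stokes equations of a heat-conducting ideal polytropic gas whose viscosity $\mu(v,\theta)$ and conductivity $\kappa(v,\theta)$ depend on both the specific volume and the temperature. The coefficients are subject only to inequalities: they need not be products, and they may vanish at absolute zero. For every adiabatic exponent and all $H^1$ data with positive volume and temperature, we prove that there is a unique global strong solution, that $v$ and $\theta$ are bounded above and below uniformly in time, and that the solution tends to equilibrium. No parameter is assumed to be small. For the law $h(v)\theta^\alpha$, which Wang and Zhao treated for $|\alpha|$ small in terms of the data, we obtain all $0<\alpha\le1$. We also cover the Chapman--Enskog law of every intermolecular potential $r^{-a}$ with $a>2$, once an arbitrarily small dense-gas correction is added to it. For the uncorrected law $\theta^\alpha$, $0<\alpha\le 1$, we show that a singularity can form only if the density becomes unbounded. The main step is a multiscale substitute for Kazhikhov's representation of the specific volume.

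\bigbreak
\noindent{\bf Keywords:} Compressible Navier--Stokes system; Temperature-dependent viscosity; Chapman--Enskog law; Large data; Asymptotic stability

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35Q35 (35B40, 35B45, 76N10)
\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, a viscous heat-conducting ideal polytropic gas on the line obeys
\begin{equation}\label{NS}
v_t=u_x,\qquad u_t=\sigma_x,\qquad
\Big[c_v\theta+\frac{u^2}{2}\Big]_t=(q+\sigma u)_x ,
\end{equation}
where
\begin{equation}\label{const}
\sigma=\frac{\mu u_x}{v}-P,\qquad q=\frac{\kappa\theta_x}{v},\qquad P=\frac{\theta}{v}.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The gas constant is one, and $c_v=1/(\gamma-1)$, where $\gamma>1$ is the adiabatic exponent. We prescribe
\begin{equation}\label{data}
(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0),\qquad
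(v_0,u_0,\theta_0)(x)\to(1,0,1)\quad\text{as }|x|\to\infty .
\end{equation}

Our subject is the large-data theory when the viscosity $\mu$ and the heat conductivity $\kappa$ vary with the state of the gas. For a dilute gas with intermolecular potential $r^{-a}$, the Chapman--Enskog expansion gives
\begin{equation}\label{CE}
\mu=\tilde\mu\theta^\alpha,\qquad \kappa=\tilde\kappa\theta^\alpha,\qquad
\alpha=\frac12+\frac2a ,
\end{equation}
so that $\alpha=1$ for Maxwell molecules. At higher densities both coefficients also depend on $v$, as in Enskog's theory; see \cite{CC}.

For constant coefficients, global existence is due to Kazhikhov and Shelukhin \cite{KS,K82}, and it rests on an explicit representation of $v$. On the line, Jiang \cite{Jiang} obtained time-independent bounds on $v$, and Li and Liang \cite{LL} obtained such bounds on $\theta$, together with asymptotic stability. The representation of $v$ is unaffected if $\kappa$ depends on $\theta$ \cite{JK,PZ}. Viscosities $\mu(v)$ can be treated by an observation of Kanel$'$ \cite{Kanel}; see \cite{DH,Kawohl}. Both methods use that the last term of
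\begin{equation}\label{obstruction}
\Big[\frac{\mu v_x}{v}\Big]_t=u_t+P_x+\frac{\mu_\theta}{v}\,(\theta_tv_x-u_x\theta_x)
\end{equation}
is absent.

When $\mu_\theta\ne0$, the large-data results for this problem that we know from the literature control this term by a small parameter. Liu, Yang, Zhao and Zou \cite{LYZZ} take $\gamma-1$ small. Wang and Zhao \cite{WZ}, whose work is our starting point, allow any $\gamma$ and consider
\begin{equation}\label{WZlaw}
\mu=\tilde\mu h(v)\theta^\alpha,\quad \kappa=\tilde\kappa h(v)\theta^\alpha,\quad
Ch(v)\ge v^{\ell_1}+v^{-\ell_2},\quad h'(v)^2v\le Ch(v)^3,
\end{equation}
with $\ell_1,\ell_2\ge1$, data in $H^3$, and $|\alpha|$ small. The factor $h$ was later removed, for small $\alpha\geq0$, by Sun, Zhang and Zhao \cite{SZZ} on an interval and by Dong and Guo \cite{DG} on the line. Wang and Zhang \cite{WaZh} recently reached $H^1$ data. In each of these results the admissible size of the parameter depends on the data, so none of them solves the problem for all data for a fixed gas.

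We do this here for a large class of laws. Let $\mu,\kappa\in C^2((0,\infty)^2)$ be positive, and from now on put
\[
h(v):=\mu(v,1).
\]
We assume that there are constants $\Lambda\ge1$ and $0<\varepsilon\le1$ such that
\begin{gather}
\Lambda^{-1}\mu\le\kappa\le\Lambda\mu,\qquad
\theta(|\mu_\theta|+|\kappa_\theta|)\le\Lambda\mu,\qquad
v(|\mu_v|+|\kappa_v|)\le\Lambda h\mu, \label{H1}\\
\Lambda^{-1}\theta^{\varepsilon}\le \mu/h\le\Lambda\theta^{2-\varepsilon}
\quad\text{for }\theta\ge1, \label{H2}\\
h\ge\Lambda^{-1},\qquad\text{and}\qquad P/\mu\le\Lambda\quad\text{for }\theta\le1 .\label{H3}
\end{gather}
The quotient $P/\mu$ is the collision frequency of kinetic theory, so the last condition says that this frequency is bounded in a cold gas.

Let $\cY_T:=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$. By a \emph{strong solution} on $[0,T]$ we mean a solution with $u,\theta-1\in\cY_T$ and $v-1\in H^1(0,T;H^1)$ for which $v$ and $\theta$ have positive lower bounds.

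\begin{theorem}\label{thm}
Let $\gamma>1$, and let $\mu,\kappa$ satisfy \eqref{H1}--\eqref{H3}. Suppose that, for some $N_0\geq1$,
\begin{equation}\label{size}
\|(v_0-1,u_0,\theta_0-1)\|_{H^1(\R)}\le N_0,\qquad v_0\ge N_0^{-1},\qquad \theta_0\ge N_0^{-1}.
\end{equation}
Then \eqref{NS}--\eqref{data} has a unique global strong solution. There is a constant $C$, depending only on $N_0$, $\gamma$ and the functions $\mu,\kappa$, such that
\begin{gather}
C^{-1}\le v(t,x)\le C,\qquad C^{-1}\le\theta(t,x)\le C
\qquad\text{on }[0,\infty)\times\R, \label{thm1}\\
\sup_{t\ge0}\|(v-1,u,\theta-1)(t)\|_{H^1}^2
+\int_0^\infty\Big[\|(v_x,u_t,\theta_t)\|_{L^2}^2+\|(u_x,\theta_x)\|_{H^1}^2\Big]\dd t\le C .\label{thm2}
\end{gather}
Moreover,
\begin{equation}\label{thm3}
\lim_{t\to\infty}\|(v-1,u,\theta-1)(t)\|_{L^\infty(\R)}=0 .
\end{equation}
\end{theorem}

\begin{remark}
For $\mu=h(v)\theta^\alpha$ and $\kappa=\tilde\kappa h(v)\theta^\alpha$, the hypotheses hold as soon as
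\[
0<\alpha\le1,\qquad Ch(v)\ge1+v^{-1},\qquad v|h'(v)|\le Ch(v)^2 .
\]
Every $h$ in \eqref{WZlaw} qualifies, because there $v\le Ch(v)$. So for positive $\alpha$ the smallness condition of \cite{WZ} is replaced by $\alpha\le1$. This range contains the exponents \eqref{CE} of all hard potentials and of Maxwell molecules. No growth of $h$ as $v\to\infty$ is needed, and $h$ may be constant below any prescribed density.
\end{remark}

\begin{remark}
For the potential $r^{-a}$ the effective molecular diameter is proportional to $\theta^{-1/a}$. A correction of Enskog type, linear in the volume fraction, therefore turns \eqref{CE} into
\[
\mu=\tilde\mu\theta^{\frac12+\frac2a}\Big(1+\frac{b_1\theta^{-3/a}}{v}\Big),\qquad
\kappa=\tilde\kappa\theta^{\frac12+\frac2a}\Big(1+\frac{b_2\theta^{-3/a}}{v}\Big).
\]
These laws are not products. They satisfy \eqref{H1}--\eqref{H3} with $\varepsilon=\frac12-\frac1a$ for every $a>2$ and all $b_1,b_2>0$, however small. As in \cite{WZ}, we keep the ideal equation of state.
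\end{remark}

Since the correction can be confined to extreme states, the theorem has a consequence for pure power laws.

\begin{corollary}\label{cor}
Let $\mu=\tilde\mu\theta^\alpha$ and $\kappa=\tilde\kappa\theta^\alpha$ with $0<\alpha<2$, and let $[0,T^*)$ be the maximal existence interval of the strong solution with data \eqref{size}. If
\begin{equation}\label{crit}
\sup_{[0,T^*)\times\R}\frac{1+\theta^{-(\alpha-1)_+}}{v}<\infty,
\end{equation}
then $T^*=\infty$, and \eqref{thm1}--\eqref{thm3} hold with $C$ depending also on this supremum. For $\alpha\le1$, condition \eqref{crit} is just an upper bound on the density.
\end{corollary}

\begin{remark}
We do not prove that \eqref{crit} always holds. Unconditional global regularity for the uncorrected law \eqref{CE} is therefore not settled here. Nor does Theorem \ref{thm} include the exponents $\alpha\le0$ allowed in \cite{WZ}.
\end{remark}

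The proof does not use \eqref{obstruction}. With $g=\int_1^vh(s)s^{-1}\dd s$, the mass equation along one particle reads
\begin{equation}\label{particle}
g_t=\frac{h}{\mu}\,(\sigma+P).
\end{equation}
If $h/\mu$ is constant, the momentum equation controls $\int\sigma\dd t$, and this gives Kazhikhov's representation. In general we must integrate the product of $\sigma$ with a function of $(v,\theta)$ along a single line, and energy estimates control $\sigma$ only in $L^2$ of space and time. Our argument has three parts.
\begin{itemize}
\item[(i)] We measure lengths by $\dd z=(v/h)\dd x$. In this metric we can bound $u$ and an exponentially weighted dissipation without any pointwise information on $v$.
\item[(ii)] We average the state and the stress over dyadic $z$-intervals around the particle. The difference of two consecutive stress averages is, up to an admissible error, a time derivative. We remove it by transporting $g$ along the flow of $h/\mu$, with the state frozen at that scale. All errors are quadratic, and Hardy's inequality sums them. This bounds $v$ above and below.
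\item[(iii)] A three-point maximum principle gives a H\"older exponent whose reciprocal grows only like the square root of the ellipticity ratio. Combined with the exponential integrability of $\theta$, this bounds $\theta$ and the first derivatives.
\end{itemize}
Several ingredients come from earlier work. Restarting the minimum principle for $\theta$ at times of small dissipation is an idea of \cite{WZ}, used also in \cite{WaZh}. The $L^2$ estimate for $\theta$ adapts \cite{LL}. A single change of unknown by a flow is the device of Doss and Sussmann \cite{Doss,Suss} for stochastic equations, and the cancellation between scales in (ii) is akin to that in div--curl estimates \cite{CLMS}. H\"older continuity in (iii), without the explicit exponent, is Nash's theorem \cite{Nash}. Maximum principles in several copies of the space variable go back to Kruzhkov \cite{Kru}; see also \cite{IL}.

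Subsections \ref{s:diss}, \ref{s:v} and \ref{s:theta} carry out (i), (ii) and (iii). Subsection \ref{s:der} estimates the remaining derivatives. Section \ref{s:proof} proves Theorem \ref{thm} and Corollary \ref{cor}.

\medskip
\noindent\emph{Notations.}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $f_+=\max\{f,0\}$. Spatial integrals without limits are over $\R$, and a dot denotes a time derivative. Positive constants $c$ and $C$ depend only on $N_0$, $\gamma$, $\mu$ and $\kappa$, and never on time.

\section{A Priori Estimates}

In this section the hypotheses of Theorem \ref{thm} are in force, and $(v,u,\theta)$ is a strong solution on $[0,T]$. The temperature satisfies
\begin{equation}\label{temp}
c_v\theta_t=q_x+\sigma u_x,\qquad\text{where}\quad \sigma u_x\ge-\frac{\theta^2}{4\mu v}.
\end{equation}
At each fixed time we set
\[
\dd z:=\frac{v}{h(v)}\dd x,\qquad f_z:=\frac{h(v)}{v}f_x,\qquad
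m:=\frac{\mu}{h},\qquad \chi:=\frac{\kappa}{c_v\mu}.
\]
Thus $f_z\dd z=f_x\dd x$ and
\begin{equation}\label{zform}
\sigma=mu_z-P,\qquad q=c_v\chi m\theta_z,\qquad c\le\chi\le C,\qquad h\ge c,\qquad vh\ge c .
\end{equation}
The last inequality is \eqref{H3} at $\theta=1$. Since $m(v,1)=1$, \eqref{H1} also gives
\begin{equation}\label{mloc}
|\ln m(v,\theta)|\le\Lambda|\ln\theta| .
\end{equation}

\subsection{Weighted dissipation estimates}\label{s:diss}

Define the entropy dissipation, the set of good points and the set of bad times by
\begin{gather*}
D(t):=\int m\Big[\frac{u_z^2}{\theta}+c_v\chi\frac{\theta_z^2}{\theta^2}\Big]\dd z,\qquad
\cG(t):=\big\{x:\ |v-1|+|u|+|\theta-1|\le\tfrac14\big\},\\
\cB:=\big\{t\in[0,T]:\ \max\{\|u(t)\|_\infty,\|\theta(t)-1\|_\infty\}>\tfrac12\big\}.
\end{gather*}

\begin{lemma}\label{L:basic}
We have $\int_0^TD\dd t\le C$ and $\one_\cB\le CD$. In particular $|\cB|\le C$. There is a constant $L\ge1$ such that the following hold at every time:
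\begin{itemize}
\item[\rm(a)] $|\cG^c|\le L-1$, and $\int_E(v+u^2+\theta)\dd x\le C(1+|E|)$ for all measurable $E\subset\R$;
\item[\rm(b)] if $I$ is an interval of length $L$, then $\int_I\dd z$ and $\int_IP\dd z$ lie in $[c,C]$;
\item[\rm(c)] if $f\in H^1_{\rm loc}$ vanishes on $\cG$, then $\|f\|_\infty^2\le C\int f_z^2\dd z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi(s)=s-1-\ln s$ and $\eta=\phi(v)+\frac12u^2+c_v\phi(\theta)$. The equations give
\[
\eta_t+\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}
=\big[(\sigma+1)u+(1-\theta^{-1})q\big]_x .
\]
Hence $\sup_t\int\eta\dd x+\int_0^TD\dd t\le C$. This implies (a), because $\eta\ge c$ on $\cG^c$ and $v+u^2+\theta\le C(1+\eta)$.

The integrals in (b) are $\int_I(v/h)\dd x$ and $\int_I(\theta/h)\dd x$. Their upper bounds follow from (a) and $h\ge c$, and their lower bounds follow from $|I\cap\cG|\ge1$. Every point is within distance $L$ of $\cG$, so (b) and the Cauchy--Schwarz inequality give (c).

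If $t\in\cB$, there is an interval of length at most $L$ on which $|u|\le\frac12$ and $|\theta-1|\le\frac12$, and on which $u$ or $\theta$ varies by at least $\frac14$. By \eqref{mloc}, (b) and the Cauchy--Schwarz inequality, $D(t)\ge c$.
\end{proof}

\begin{lemma}\label{L:lower}
There is a constant $\theta_*>0$, independent of $T$, such that $\theta\ge\theta_*$ on $[0,T]\times\R$. Consequently,
\begin{equation}\label{mbound}
c\theta^\varepsilon\le m\le C\theta^{2-\varepsilon},\qquad
P^2\dd z\le C\theta^2\dd x,\qquad \frac{P^2}{m}\dd z\le C\theta^{2-\varepsilon}\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in[0,T]$ and let $\underline\theta(t)=\min\{\frac12,\inf\theta(s)\}\,e^{-\Lambda(t-s)/(4c_v)}$ for $t\ge s$. By \eqref{temp} and \eqref{H3}, $c_v(\underline\theta-\theta)_t\le-q_x$ on $\{\theta<\underline\theta\}$. Testing with $(\underline\theta-\theta)_+$ gives $\theta\ge\underline\theta$. Given $t$, we can choose $s\le t$ with $t-s\le|\cB|+1$ and either $s=0$ or $s\notin\cB$. This gives the lower bound. Now \eqref{mbound} follows from \eqref{H2}, \eqref{zform} and \eqref{mloc}.
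\end{proof}

For a smooth function $\Phi(u,\theta)$ we introduce the forms
\begin{align*}
\cL_\Phi(\xi_1,\xi_2)&:=(\Phi_{uu}-c_v^{-1}\Phi_\theta)\xi_1+\Phi_{u\theta}\xi_2,\\
\cQ_\Phi(\xi_1,\xi_2)&:=(\Phi_{uu}-c_v^{-1}\Phi_\theta)\xi_1^2
+(1+\chi)\Phi_{u\theta}\xi_1\xi_2+\chi\Phi_{\theta\theta}\xi_2^2 .
\end{align*}
The following function will be used twice. For $\beta>0$ let
\begin{equation}\label{Phib}
\Phi^\beta(u,\theta):=e^{\lambda\theta}(1+\beta u^2),\qquad \lambda:=c_v\beta/2 .
\end{equation}
Fix $c_0\in(0,1]$ such that $4c_0(1+\chi)^2\le\chi$ for all values of $\chi$. If $\beta u^2\le c_0$, the coefficient of $\xi_1^2$ in $\cQ_{\Phi^\beta}$ is at least $\beta e^{\lambda\theta}$, and that of $\xi_2^2$ is at least $\chi\lambda^2e^{\lambda\theta}$. The mixed coefficient is at most $\sqrt{\chi\beta}\,\lambda e^{\lambda\theta}$ in modulus. Hence
\begin{equation}\label{coercive}
\cQ_{\Phi^\beta}(\xi_1,\xi_2)\ge\tfrac12e^{\lambda\theta}\big(\beta\xi_1^2+\chi\lambda^2\xi_2^2\big)
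\qquad\text{if }\beta u^2\le c_0 .
\end{equation}

\begin{lemma}\label{L:weighted}
There are constants $C_1$ and $\lambda>0$, independent of $T$, such that $|u|\le C_1$ and
\begin{equation}\label{expest}
\sup_{t\le T}\int_{\{\theta\ge2\}}e^{\lambda\theta}\dd x+\int_0^TD_*\dd t\le C,
\qquad D_*(t):=\int e^{\lambda\theta}(u_z^2+\theta_z^2)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} If $\Phi$ vanishes near $(0,1)$, integration by parts gives
\begin{equation}\label{renorm}
\ddt\int\Phi(u,\theta)\dd x+\int m\,\cQ_\Phi(u_z,\theta_z)\dd z=\int P\,\cL_\Phi(u_z,\theta_z)\dd z .
\end{equation}
Let $\zeta(u,\theta)\in[0,1]$ be smooth, zero on $\{|u|\le\frac12,\ \theta\le\frac32\}$, and one where $|u|\ge1$ or $\theta\ge2$. Suppose that $\Phi$ is smooth and that $W_1,W_2$ are positive continuous functions of $(u,\theta)$ such that, along the solution,
\begin{equation}\label{forms}
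\cQ_\Phi\ge c(W_1\xi_1^2+W_2\xi_2^2),\qquad
\cL_\Phi^2\le CW_1(W_1\xi_1^2+W_2\xi_2^2).
\end{equation}
Apply \eqref{renorm} to $\zeta\Phi$. On $\{|u|\le1,\ \theta_*\le\theta\le2\}$, all terms quadratic in $(u_z,\theta_z)$ contribute at most $CD$. The form $\cL_{\zeta\Phi}$ vanishes unless $t\in\cB$ and $x\notin\cG$. Young's inequality and \eqref{mbound} therefore give
\begin{equation}\label{master}
\ddt\int\zeta\Phi\dd x+c\int\theta^\varepsilon(W_1u_z^2+W_2\theta_z^2)\dd z
\le CD+C\one_\cB\int_{\cG^c}\theta^{2-\varepsilon}W_1\dd x .
\end{equation}

{\bf Step 2.} Let $W=c_v\theta+u^2$ and $\Phi=W^2+Ku^4$. Then
\[
\cQ_\Phi=\big(2W+(8+12K)u^2\big)\xi_1^2+4(1+\chi)c_vu\,\xi_1\xi_2+2\chi c_v^2\xi_2^2 .
\]
For a large constant $K$, \eqref{forms} holds with $W_1=W$ and $W_2=1$. By Lemma \ref{L:basic}(a), the last integral in \eqref{master} is at most $C\|\theta\|_\infty^{2-\varepsilon}$. By Lemma \ref{L:basic}(c),
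\begin{equation}\label{supth}
\|(\theta-2)_+\|_\infty^2\le C\int\theta_z^2\dd z .
\end{equation}
Since $\varepsilon>0$ and $\one_\cB\le CD$, Young's inequality gives $\ddt\int\zeta\Phi\dd x\le CD$. Hence
\begin{equation}\label{thL2}
\sup_{t\le T}\int_{\cG^c}\theta^2\dd x\le C .
\end{equation}

{\bf Step 3.} For $k\ge k_0:=1+\|u_0\|_\infty$ put
\[
y_k(t)=\|(u-k)_+\|^2,\qquad a_k=\sup_{t\le T}|\{u>k\}|\le L .
\]
Test the momentum equation with $(u-k)_+$. By \eqref{mbound}, \eqref{thL2} and H\"older's inequality,
\[
\dot y_k+c\int_{\{u>k\}}u_z^2\dd z\le C\int_{\{u>k\}}\theta^{2-\varepsilon}\dd x\le Ca_k^{\varepsilon/2}.
\]
Lemma \ref{L:basic}(c) gives $y_k\le Ca_k\int_{\{u>k\}}u_z^2\dd z$. As $y_k(0)=0$, it follows that $y_k\le Ca_k^{1+\varepsilon/2}$. Thus $(l-k)^2a_l\le Ca_k^{1+\varepsilon/2}$ for $l>k$. For $k_n=k_0+d(1-2^{-n})$ this reads
\[
a_{k_{n+1}}\le C4^nd^{-2}a_{k_n}^{1+\varepsilon/2},
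\]
and so $a_{k_n}\to0$ if $d$ is a large constant. Hence $u\le k_0+d$. The lower bound is proved in the same way, and we obtain $|u|\le C_1$.

{\bf Step 4.} Take $\Phi=\Phi^\beta$ with $\beta=c_0/C_1^2$. By \eqref{coercive}, \eqref{forms} holds with $W_1=W_2=e^{\lambda\theta}$. Write $M=\|\theta(t)\|_\infty$. By \eqref{thL2}, the last integral in \eqref{master} is at most $Ce^{\lambda M}$. If $M\ge3$, Lemma \ref{L:basic}(c) gives
\[
\int\theta^\varepsilon e^{\lambda\theta}\theta_z^2\dd z
\ge c\Big(\int_2^Ms^{\varepsilon/2}e^{\lambda s/2}\dd s\Big)^2\ge cM^\varepsilon e^{\lambda M}.
\]
So the last term in \eqref{master} is absorbed when $M$ exceeds a constant, and otherwise it is at most $C\one_\cB\le CD$. Thus $\ddt\int\zeta\Phi\dd x+cD_*\le CD$, which proves \eqref{expest}.
\end{proof}

\subsection{Pointwise bounds on specific volume}\label{s:v}

Fix a particle $x_0\in\R$ and put
\[
g(t):=\int_1^{v(t,x_0)}\frac{h(s)}{s}\dd s,\qquad
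\nu(t):=\frac{\theta}{mv}(t,x_0).
\]
Since $h\ge c$, the map $v\mapsto g$ is an increasing diffeomorphism from $(0,\infty)$ onto $\R$. The next lemma is our substitute for Kazhikhov's representation.

\begin{lemma}\label{L:key}
For $0\le t_1\le t_2\le T$, with constants independent of $x_0$,
\begin{align}
g(t_2)-g(t_1)&\le C-c(t_2-t_1)+C\int_{t_1}^{t_2}\nu\dd t,\label{keyup}\\
g(t_2)-g(t_1)&\ge -C-C(t_2-t_1)+c\int_{t_1}^{t_2}\nu\dd t.\label{keylow}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1. The equation along the particle.}
Let $U=(u,c_v\theta+\frac12u^2)$ and $F=(\sigma,q+\sigma u)$, so that $U_t=F_x$. The vector $U$ takes values in the convex set
\[
\mathcal K=\{(u,E):\ |u|\le C_1,\ E\ge c_v\theta_*+\tfrac12u^2\},
\]
on which $\theta$ is comparable to $1+|U|$. Regard $1/m=h/\mu$ as a function $B(g,U)$. Then \eqref{particle} becomes
\begin{equation}\label{gode}
\dot g=B\big(g,U(t,x_0)\big)\sigma(t,x_0)+\nu .
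\end{equation}
Since $\partial_g=(v/h)\partial_v$, \eqref{H1} gives $|B_g|\le2\Lambda B$. With \eqref{H2} and \eqref{mloc}, we get on $\R\times\mathcal K$
\begin{equation}\label{Bbound}
c(1+|U|)^{-2}\le B\le C,\qquad |B_g|\le C,\qquad |B_U|\le C(1+|U|)^{-1}.
\end{equation}
Let $\Psi(\tau,g,U)$ be the flow defined by $\Psi_\tau=B(\Psi,U)$ and $\Psi|_{\tau=0}=g$. A flow preserves its own vector field, so
\begin{equation}\label{flow1}
\Psi_g\,B(g,U)=B(\Psi,U).
\end{equation}
For $\tau$ in a fixed bounded interval, \eqref{Bbound} and the variational equations give
\begin{equation}\label{flow2}
|\Psi-g|\le C|\tau|,\qquad |\ln\Psi_g|\le C|\tau|,\qquad |\Psi_U|\le\frac{C|\tau|}{1+|U|}.
\end{equation}

{\bf Step 2. Dyadic intervals.}
Let $z(t,x)=\int_{x_0}^x(v/h)\dd x'$. For $j\ge0$ set
\[
R_j=2^{-j}R_0,\qquad I_j(t)=\{x:|z|<R_j\},\qquad \varphi_j=(1-|z|/R_j)_+ .
\]
By Lemma \ref{L:basic}(b) we can fix the constant $R_0$ so that $[x_0-L,x_0+L]\subset I_1(t)$ for all $t$. The same statement shows that $|I_0(t)|\le C$. Put
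\[
V_j=\int_{I_j}\theta^2(|u_z|+|\theta_z|)\dd z,\qquad
P_j=\int_{I_j}P\dd z,\qquad \cE_j=\frac{V_j(V_j+P_j)}{R_j}.
\]
From \eqref{zform}, \eqref{mbound} and $|u|\le C_1$ we have
\begin{equation}\label{osc}
\int_{I_j}|U_z|\dd z\le CV_j,\qquad \int_{I_j}|F|\dd z\le C(V_j+P_j).
\end{equation}
Next, $(v/h)_t=(h^{-1}-vh'h^{-2})u_x$, and the factor in parentheses is bounded by \eqref{H1} and \eqref{H3}. Hence $|z_t|\le CV_j$ on $I_j$, and
\begin{equation}\label{phit}
|\partial_t\varphi_j|\le CR_j^{-1}V_j\one_{I_j}.
\end{equation}

For any $f$, the Cauchy--Schwarz inequality with weight $|z|^{1/2}$ gives the Hardy inequality
\[
\sum_{j\ge0}\frac1{R_j}\Big(\int_{I_j}|f|\dd z\Big)^2
\le4\sum_{j\ge0}\int_{I_j}\Big(\frac{|z|}{R_j}\Big)^{1/2}f^2\dd z\le C\int_{I_0}f^2\dd z .
\]
By \eqref{mbound} and \eqref{thL2}, $\int_{I_0}P^2\dd z\le C$. Thus $\sum_jV_j^2/R_j\le CD_*$ and $\sum_jP_j^2/R_j\le C$, and therefore
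\begin{equation}\label{sumE}
\sum_{j\ge0}\cE_j\le C\big(D_*+D_*^{1/2}\big).
\end{equation}

{\bf Step 3. Averages of the state and of the stress.}
Define
\[
M_j=\int\varphi_j\dd x,\qquad U_j=\frac1{M_j}\int\varphi_jU\dd x\in\mathcal K,\qquad
\omega_j=\frac1{M_j}\int_{-\infty}^{x_0}\varphi_j\dd x\in(0,1).
\]
These functions are absolutely continuous in $t$, and
\[
M_j\dot U_j=-\int(\varphi_j)_zF\dd z+\int\partial_t\varphi_j\,(U-U_j)\dd x .
\]
Since $\int_{I_0}(1+|U|)\dd x\le C$, \eqref{osc} and \eqref{phit} give
\begin{equation}\label{Uj}
M_j|\dot U_j|\le C(1+|U_j|)\frac{V_j+P_j}{R_j},\qquad |U_{j+1}-U_j|\le CV_j .
\end{equation}

The function $\psi_j=\varphi_j\,(\omega_j-\one_{\{x<x_0\}})$ has a unit jump at $x_0$, and $\int\psi_j\dd x=0$ at all times. Testing $u_t=\sigma_x$ with it, we find
\begin{equation}\label{Sj}
S_j:=\sigma(t,x_0)+\int\psi_ju_t\dd x
=\frac{\omega_j}{R_j}\int_{\{0<z<R_j\}}\sigma\dd z
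+\frac{1-\omega_j}{R_j}\int_{\{-R_j<z<0\}}\sigma\dd z .
\end{equation}
So $S_j$ is an average of $\sigma$ over $I_j$, and $|S_{j+1}|\le C(V_j+P_j)/R_j$. Set
\[
J_j:=\int(\psi_{j+1}-\psi_j)\,u\dd x .
\]
We claim that
\begin{equation}\label{Jj}
\sum_{j\ge0}|J_j|\le C,\qquad |J_j|\le CM_jV_j,\qquad |S_{j+1}-S_j-\dot J_j|\le C\cE_j .
\end{equation}

To see this, write
\[
\psi_{j+1}-\psi_j=(\varphi_{j+1}-\varphi_j)(\omega_{j+1}-\one_{\{x<x_0\}})+(\omega_{j+1}-\omega_j)\varphi_j .
\]
As $\varphi_{j+1}\le\varphi_j$, the first term has $L^1(\mathrm{d}x)$ norm at most $M_j-M_{j+1}$. The same is true of the second term, since it has one sign and the sum has integral zero. Hence $|J_j|\le2C_1(M_j-M_{j+1})$, and the first bound follows by telescoping. In $J_j$ we may replace $u$ by $u-u(t,x_0)$, which is $O(V_j)$ on $I_j$. This gives the second bound.

For the third, note that $M_j\dot\omega_j=\int\partial_t\varphi_j(\one_{\{x<x_0\}}-\omega_j)\dd x$. By \eqref{phit} and $|I_j|\le C$,
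\[
\int|\partial_t\psi_j|\dd x\le2\int|\partial_t\varphi_j|\dd x\le CV_j/R_j .
\]
Since $\int\partial_t\psi_j\dd x=0$, we conclude that
\[
|S_{j+1}-S_j-\dot J_j|
=\Big|\int\partial_t(\psi_{j+1}-\psi_j)\,\big(u-u(t,x_0)\big)\dd x\Big|\le CV_j^2/R_j .
\]

{\bf Step 4. Change of unknown, scale by scale.}
Fix $n\ge1$ and define
\[
g_n:=g,\qquad g_j:=\Psi(-J_j,g_{j+1},U_j)\quad(0\le j<n),\qquad
e_j:=\dot g_j-B(g_j,U_j)S_j .
\]
By \eqref{flow2} and \eqref{Jj}, $|g_0-g|\le C$. Differentiate the definition of $g_j$ and use \eqref{flow1}. With the derivatives of $\Psi$ evaluated at $(-J_j,g_{j+1},U_j)$, this gives
\begin{align*}
e_j-\Psi_ge_{j+1}={}&B(g_j,U_j)\,(S_{j+1}-S_j-\dot J_j)\\
&+\Psi_g\big[B(g_{j+1},U_{j+1})-B(g_{j+1},U_j)\big]S_{j+1}+\Psi_U\cdot\dot U_j .
\end{align*}
Each term on the right is $O(\cE_j)$. For the first, use \eqref{Jj}. For the second, use \eqref{Bbound}, the convexity of $\mathcal K$, \eqref{Uj} and the bound on $S_{j+1}$. In the third, the mass $M_j$, for which we have no lower bound, cancels:
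\[
|\Psi_U\cdot\dot U_j|\le\frac{CM_jV_j}{1+|U_j|}\,|\dot U_j|\le C\cE_j .
\]
By \eqref{flow2} and \eqref{Jj}, every product of the factors $\Psi_g$ over distinct indices $j$ lies in $[c,C]$. Iterating and using \eqref{sumE}, we obtain
\begin{equation}\label{g0}
\big|\dot g_0-B(g_0,U_0)S_0-\Gamma_ne_n\big|\le C\big(D_*+D_*^{1/2}\big),
\qquad c\le\Gamma_n(t)\le C,
\end{equation}
where $\Gamma_n$ is the product of all $n$ factors. The constants do not depend on $n$.

{\bf Step 5. The two extreme scales.}
For almost every $t$ the function $\sigma(t,\cdot)$ is continuous. Hence $S_n\to\sigma(t,x_0)$ and $U_n\to U(t,x_0)$ as $n\to\infty$. Also $|S_n|\le\|\sigma(t)\|_\infty$, which belongs to $L^2(0,T)$. By \eqref{gode} and dominated convergence, $e_n\to\nu$ in $L^1(0,T)$.

At the largest scale we have $M_0\ge L$, so $|U_0|\le C$ and $c\le B(g_0,U_0)\le C$. In formula \eqref{Sj} for $S_0$, the pressure contributes a number in $[-C,-c]$, by Lemma \ref{L:basic}(b). The viscous stress contributes $O(V_0)=O(D_*^{1/2})$. Inserting this in \eqref{g0} and using Young's inequality, we get
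\[
-C+c\nu-CD_*-C|e_n-\nu|\le\dot g_0\le-c+C\nu+CD_*+C|e_n-\nu| .
\]
Integrate over $[t_1,t_2]$, use \eqref{expest} and $|g_0-g|\le C$, and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:v}
We have $C^{-1}\le v\le C$ on $[0,T]\times\R$. Moreover,
\begin{equation}\label{low}
\sup_{t\le T}\|(v-1,u,\theta-1)(t)\|^2+\int_0^T\|(u_x,\theta_x)\|^2\dd t\le C .
\end{equation}
\end{lemma}

\begin{proof}
We use a level-crossing argument of the type in \cite{Zl}. Suppose that $v(\cdot,x_0)\ge\overline v\ge1$ on $[t_1,t_2]$. By \eqref{mbound} and \eqref{supth}, $\nu\le C(1+D_*)/\overline v$ there. If $\overline v$ is a large constant, \eqref{keyup} gives $g(t_2)\le g(t_1)+C$. We also take $\overline v\ge\sup v_0$. Whenever $v(t_2,x_0)>\overline v$, we let $t_1$ be the last earlier time with $v(t_1,x_0)=\overline v$. The upper bound follows.

Suppose next that $v(\cdot,x_0)\le\underline v$ on $[t_1,t_2]$. Then $\nu\ge c/\underline v$ on $[t_1,t_2]\setminus\cB$. If $\underline v\le\inf v_0$ is a small constant, \eqref{keylow} gives $g(t_2)\ge g(t_1)-C-C|\cB|$. The lower bound follows in the same way.

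Estimate \eqref{low} is now a consequence of the bound on $\int\eta\dd x$ and of \eqref{expest}.
\end{proof}

\subsection{Upper bound on temperature}\label{s:theta}

The diffusion coefficients are now bounded below, but they are bounded above only in terms of $\sup\theta$. We therefore need a H\"older estimate that is explicit in the ellipticity ratio.

\begin{lemma}\label{L:holder}
Let $f\in\cY_s$ solve $f_t=(Af_x-p)_x$ on $[0,s]\times\R$. Assume that $A$ and $p$ are uniformly continuous and that
\[
0<A_-\le A\le A_+,\qquad |p|\le p_*,\qquad |f|\le f_* .
\]
Put $\delta=\frac13\sqrt{A_-/A_+}$ and $K_*=2f_*+2p_*\sqrt{s/A_-}$. Then
\[
|f(s,x)-f(s,x')|\le2K_*\Big(\frac{|x-x'|}{\sqrt{A_-s}}\Big)^{\delta}
\qquad\text{for all }x,x'\in\R .
\]
\end{lemma}

\begin{proof}
Let $w$ satisfy $w_x=f$ and $w_t=Aw_{xx}-p$. For $x_1\le x_2\le x_3$ write $a=x_2-x_1$, $b=x_3-x_2$, $d=a+b$, and set
\[
Z=b\,w(x_1)-d\,w(x_2)+a\,w(x_3),\qquad
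\omega=K_*\Big(\frac{d}{\sqrt{A_-t}}\Big)^\delta,\qquad \Omega=ab\,\omega,\qquad Y=Z-\Omega .
\]
The quotient $Z/(ab)$ is the mean of $f$ on $[x_2,x_3]$ minus its mean on $[x_1,x_2]$. It suffices to prove $Y\le0$. Indeed, applying this also to $-f$, and letting $a\to0$ or $b\to0$, shows that $f(x_1)$ and $f(x_3)$ are both within $\omega$ of the mean of $f$ on $[x_1,x_3]$.

Since $|Z|\le2f_*ab$, we have $Y\le0$ unless $ab>0$ and $d^2<A_-t$. So $y(t):=\sup Y(t,\cdot)\ge0$ tends to zero as $t\to0$. If $y(t)>0$, the supremum is attained, because $f(t,x)\to0$ as $|x|\to\infty$. Moreover $w_t\in L^2(0,s;C_b(\R))$. Hence $y$ is locally absolutely continuous on $(0,s]$, and for almost every $t$ with $y(t)>0$ we have $w(t)\in C^2$ and $\dot y=Y_t$ at a maximum point. We show that $Y_t\le0$ there.

Let subscripts on $Z,\Omega,Y$ denote derivatives in $x_1,x_2,x_3$, and let $A_i=A(t,x_i)$. Direct computation gives
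\[
bd\,Z_{12}+Z+dZ_1+bZ_2=0,\qquad
bd\,\Omega_{12}+\Omega+d\,\Omega_1+b\,\Omega_2=(1-\delta)b^2\omega .
\]
At the maximum point $Y>0$ and $Y_1=Y_2=0$, so $Y_{12}\le-(1-\delta)b\omega/d$. The Hessian of $Y$ is negative semidefinite there, and therefore
\[
A_1Y_{11}+\tfrac12A_2Y_{22}\le-\sqrt{2A_1A_2}\,|Y_{12}|
\le-\sqrt{2A_1A_2}\,(1-\delta)\frac{b\omega}{d}\le-2\delta A_1\frac{b\omega}{d}\le-A_1\Omega_{11}.
\]
Here we used the choice of $\delta$, and then $\Omega_{11}=2b\,\omega_d+ab\,\omega_{dd}\le2\delta b\omega/d$. By symmetry, $A_3Y_{33}+\frac12A_2Y_{22}\le-A_3\Omega_{33}$. Adding the two inequalities gives
\[
\sum_{i=1}^3A_iZ_{ii}\le A_2\Omega_{22}=-2A_2\omega .
\]
On the other hand, $Z_{11}=bw_{xx}(x_1)$, $Z_{22}=-dw_{xx}(x_2)$ and $Z_{33}=aw_{xx}(x_3)$. The equation for $w$ thus gives $Z_t\le\sum_iA_iZ_{ii}+2dp_*$. Since $ab\le A_-t/4$ and $\omega\ge K_*d/\sqrt{A_-s}$,
\[
Y_t\le-2A_-\omega+2dp_*+\frac{\delta\,ab}{2t}\,\omega\le-A_-\omega+2dp_*\le0 .
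\]
Hence $y\equiv0$.
\end{proof}

\begin{lemma}\label{L:theta}
We have $\theta\le C$ on $[0,T]\times\R$, and
\begin{equation}\label{first}
\sup_{t\le T}\|(u_x,\theta_x)(t)\|^2+\int_0^T\|(u_t,\theta_t,q_x)\|^2\dd t\le C .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
X:=e^2+\sup_{t\le T}\|(u_x,\theta_x)(t)\|^2+\int_0^T\|(u_t,\theta_t)\|^2\dd t,\qquad N:=\ln X\ge2 .
\]
The temperature varies by at most one on any interval of length $1/X$. So \eqref{expest} implies
\begin{equation}\label{thlog}
\theta\le CN .
\end{equation}
Let $A=\mu/v$. By \eqref{mbound} and Lemma \ref{L:v}, both $A$ and $\chi A$ lie between $A_-=c$ and $A_+=CN^{2-\varepsilon}$. The exponent $\delta\le\frac13$ of Lemma \ref{L:holder} then satisfies
\begin{equation}\label{delta}
\delta^{-1}\le CN^{1-\varepsilon/2}.
\end{equation}
Let $K$ be a large constant, to be chosen, and put
\[
r:=N^{-K/\delta},\qquad\text{so that}\quad r^\delta=N^{-K},\quad r\le N^{-3K}.
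\]
Until $K$ is fixed, the constants $C$ do not depend on it. As $N\ge2$, we absorb constant factors into powers $N^C$. Our goal is
\begin{equation}\label{goal}
X\le N^Cr^{-8},
\end{equation}
and in proving it we may assume that $X\ge r^{-2}$.

{\bf Step 1. Oscillation of the velocity.}
Let $T_0$ be the local existence time in Lemma \ref{L:local} below, whose proof is independent of this section. For $t\le T_0$ that lemma bounds $\|(u_x,\theta_x)\|$. So for these times $u$ and $\theta$ vary by at most $Cr^{1/2}$ on intervals of length $r$. For $t\ge T_0$, apply Lemma \ref{L:holder} to $u$ on $[t-T_0,t]$, with $p=P$. We obtain
\begin{equation}\label{oscu}
|u(t,x)-u(t,x')|\le N^{C-K}\qquad\text{for }|x-x'|\le r,\ 0\le t\le T .
\end{equation}

{\bf Step 2. Oscillation of the temperature.}
We claim that
\begin{equation}\label{oscth}
|\theta(t,x)-\theta(t,x')|\le N^{C-K}\qquad\text{for }|x-x'|\le r^4,\ 0\le t\le T .
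\end{equation}
It remains to prove this at a time $t_1\ge T_0$. Let $t_0=t_1-r^5$, which is nonnegative for large $K$. Let $u^r$ be a spatial mollification of $u$ at scale $r$. The momentum equation gives
\[
|\partial_tu^r|\le N^C\big(r^{-3/2}\|u_x\|+r^{-1}\big).
\]
By \eqref{low}, $u^r$ changes by at most $N^Cr$ during $[t_0,t_1]$. Put $\bar u(x)=u^r(t_0,x)$ and $\tilde u=u-\bar u$. Together with \eqref{oscu}, this shows that
\begin{equation}\label{utilde}
|\tilde u|\le N^{C-K},\qquad |\bar u_x|\le C/r\qquad\text{on }[t_0,t_1]\times\R .
\end{equation}

Let $\Theta$ solve the linear problem $\Theta_t=(\chi A\Theta_x)_x$ with $\Theta(t_0)=\theta(t_0)$. Since $(\chi A)_x\in L^\infty_tL^2_x$, the function $\Theta-1$ has the regularity of the class $\cY$, as in the proof of Lemma \ref{L:local}. By the maximum principle, $0\le\Theta\le CN$. Lemma \ref{L:holder} with $s=r^5$ gives
\begin{equation}\label{oscTh}
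|\Theta(t_1,x)-\Theta(t_1,x')|\le N^{C-K}\qquad\text{for }|x-x'|\le3r^4 .
\end{equation}
The difference $\vartheta=\theta-\Theta$ vanishes at $t_0$. With $p=P-A\bar u_x$, which satisfies $|p|\le N^C/r$, we have
\[
\tilde u_t=(A\tilde u_x-p)_x,\qquad
\vartheta_t=(\chi A\vartheta_x)_x+c_v^{-1}(A\tilde u_x-p)(\tilde u_x+\bar u_x).
\]
The source term is $\sigma u_x/c_v\ge-N^C$, so $\vartheta\ge-N^Cr^5$.

For an upper bound, let $\beta=N^K$ and $\Phi=\Phi^\beta(\tilde u,\vartheta)$, as in \eqref{Phib}. By \eqref{utilde}, $\beta\tilde u^2\le c_0$ for large $K$. Put $\Xi=\beta^{1/2}|\tilde u_x|+\beta|\vartheta_x|$. Then \eqref{Phib} and \eqref{coercive} give
\[
\cQ_{\Phi^\beta}(\tilde u_x,\vartheta_x)\ge c\,\Phi\,\Xi^2,\qquad
|\Phi_u|\le C\beta^{1/2}\Phi,\qquad |\Phi_\theta|\le C\beta\Phi,\qquad
|(\Phi_u)_x|\le C\beta^{1/2}\Phi\,\Xi .
\]
Fix $x_0$ and compute as in \eqref{renorm}, with the weight $e^{-|x-x_0|}$. The principal term is $-A\cQ_{\Phi^\beta}$. Each other term contains $p$, $\bar u_x$ or the derivative of the weight. We find
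\begin{align*}
\ddt\int e^{-|x-x_0|}\Phi\dd x
&\le\int e^{-|x-x_0|}\Phi\,\big[-c\,\Xi^2+N^C\beta^{1/2}r^{-1}\Xi+N^C\beta r^{-2}\big]\dd x\\
&\le N^C\beta r^{-2}\int e^{-|x-x_0|}\Phi\dd x .
\end{align*}
For large $K$ we have $N^C\beta r^{-2}(t_1-t_0)\le1$. Therefore
\[
\int e^{-|x-x_0|}\exp\big(\tfrac12c_v\beta\,\vartheta(t_1,x)\big)\dd x\le C .
\]
Hence every $x_0$ lies within distance $X^{-2}\le r^4$ of a point where $\vartheta(t_1,\cdot)\le CN/\beta$, and at that point $|\vartheta|\le N^{C-K}$. Over this distance $\theta$ varies by at most $X^{-1/2}\le r$. Together with \eqref{oscTh}, this proves \eqref{oscth}.

{\bf Step 3. The first-order energy.}
Multiply the momentum equation by $u_t$ and \eqref{temp} by $\theta_t$. With $\hat A=\kappa/v$,
\begin{align*}
&\ddt\int\Big[\tfrac12Au_x^2+\tfrac12\hat A\theta_x^2-(P-1)u_x\Big]\dd x+\int(u_t^2+c_v\theta_t^2)\dd x\\
&\qquad=\int\Big[\tfrac12A_tu_x^2+\tfrac12\hat A_t\theta_x^2-P_tu_x+\sigma u_x\theta_t\Big]\dd x .
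\end{align*}
For strong solutions this identity follows by approximation in $\cY_T$. By \eqref{H1} and \eqref{thlog},
\[
|A_t|+|\hat A_t|+|P_t|\le N^C(|\theta_t|+|u_x|).
\]
Young's inequality and \eqref{low} give
\begin{equation}\label{XQ}
X\le N^C(1+Q),\qquad Q:=\int_0^T\!\!\int(u_x^4+\theta_x^4)\dd x\dd t<\infty .
\end{equation}

To estimate $Q$, let $P_*=\sup P\le CN$ and $\hat\sigma=\operatorname{sgn}(\sigma)(|\sigma|-P_*)_+$. Since $Au_x=\sigma+P$, both pairs $(f,G)=(u,\hat\sigma)$ and $(f,G)=(\theta,q)$ satisfy
\[
Gf_x\ge0,\qquad |G|\le N^C|f_x|,\qquad f_x^4\le CG^4+N^Cf_x^2 .
\]
Choose cutoffs $0\le\zeta_i\le1$, supported in intervals of length $r^4$ with centers $x_i$ and bounded overlap, such that $\sum_i\zeta_i^4\ge1$ and $|\zeta_i'|\le Cr^{-4}$. Integrating by parts and using \eqref{oscu} and \eqref{oscth}, we get
\[
\int\zeta_i^4G^4\dd x\le N^C\int\zeta_i^4G^3\big(f-f(x_i)\big)_x\dd x
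\le N^{C-K}\int\zeta_i^2G^2\big(\zeta_i^2|G_x|+|\zeta_i'||G|\big)\dd x .
\]
Apply the Cauchy--Schwarz inequality and sum over $i$. This yields
\[
\int G^4\dd x\le N^{C-2K}\big(\|G_x\|^2+r^{-8}\|G\|^2\big).
\]
Here $|\hat\sigma_x|\le|u_t|$, and by \eqref{temp}
\begin{equation}\label{qx}
q_x^2\le N^C(\theta_t^2+u_x^4+u_x^2).
\end{equation}
Integrating in time and using \eqref{low}, we obtain
\begin{equation}\label{Qest}
Q\le N^{C-2K}(X+Q)+N^Cr^{-8}.
\end{equation}

We now fix $K$ large. Then \eqref{XQ} and \eqref{Qest} imply \eqref{goal}. Taking logarithms and using \eqref{delta}, we arrive at
\[
N\le(C+8K\delta^{-1})\ln N\le CN^{1-\varepsilon/2}\ln N .
\]
Hence $N\le C$, and so $X\le C$ and $\theta\le C$. Finally, $\|\sigma+1\|\le C$ gives $\|u_x\|_\infty^2\le C(1+\|u_t\|)$. It follows that $\int_0^T\!\int u_x^4\dd x\dd t\le C$, and \eqref{qx} bounds $q_x$.
\end{proof}

\subsection{Estimates of the remaining derivatives}\label{s:der}

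\begin{lemma}\label{L:der}
We have
\[
\sup_{t\le T}\|v_x(t)\|^2+\int_0^T\|(v_x,u_{xx},\theta_{xx})\|^2\dd t\le C .
\]
\end{lemma}

\begin{proof}
Let $k(t)=\|\sigma+1\|_\infty+\|\theta-1\|_\infty$. By Sobolev's inequality, \eqref{low} and \eqref{first}, we have $k^4\le C\|(u_t,\theta_x)\|^2$. So $k$ is bounded in $L^4(0,T)$. The mass equation can be written as
\[
(v-1)_t+\frac{v-1}{\mu}=\frac{v(\sigma+1)+\theta-1}{\mu},
\]
and $c\le\mu\le C$. Hence
\[
\|v(t)-1\|_\infty\le Ce^{-ct}+C\int_0^te^{-c(t-s)}k(s)\dd s .
\]
The right-hand side is bounded in $L^4(0,T)$. Since $u_x=v_t$, the same equation gives
\begin{equation}\label{uxinf}
\int_0^T\|u_x\|_\infty^4\dd t\le C .
\end{equation}

Next, $v_{xt}=u_{xx}$ and the momentum equation give
\begin{equation}\label{vxt}
v_{xt}+\frac{\theta}{\mu v}v_x=\frac1A\Big(u_t+\frac{\theta_x}{v}-A_xu_x\Big),
\qquad |A_x|\le C(|v_x|+|\theta_x|).
\end{equation}
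Multiplying by $v_x$ and using Young's inequality, we find
\[
\ddt\|v_x\|^2+c\|v_x\|^2\le C\|(u_t,\theta_x)\|^2+C\|u_x\|_\infty^4\|(v_x,\theta_x)\|^2 .
\]
Gronwall's inequality and \eqref{uxinf} give the bounds on $v_x$, and \eqref{vxt} then bounds $u_{xx}$. The bound on $\theta_{xx}$ follows from $\hat A\theta_{xx}=q_x-\hat A_x\theta_x$, because $\|\hat A_x\|\le C$ and $\|\theta_x\|_\infty^2\le C\|\theta_x\|\|q_x\|$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:proof}

The local theory is standard. We include the argument because we need it in $H^1$ for general coefficients.

\begin{lemma}\label{L:local}
Let $\mu,\kappa$ be positive $C^2$ functions. There are $T_0\in(0,1]$ and $C$, depending only on $N_0,\gamma,\mu,\kappa$, such that all data satisfying \eqref{size} have a strong solution on $[0,T_0]$ with $\|(u,\theta-1)\|_{\cY_{T_0}}\le C$. Strong solutions are unique.
\end{lemma}

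\begin{proof}
Let $T\le1$. If $A$ is measurable and lies between two positive constants, the problem $f_t-Af_{xx}=G$, $f(0)=f_0$, has a unique solution in $\cY_T$, and
\[
\|f\|_{\cY_T}\le C\big(\|f_0\|_{H^1}+\|G\|_{L^2_tL^2_x}\big).
\]
The estimate follows on multiplying by $f_{xx}$, and existence follows by the method of continuity.

Take $(u,\theta-1)$ with the given initial values in the ball of radius $R$ of $\cY_T$, and put $v=v_0+\int_0^tu_x\dd s$. Form $A=\mu/v$, $\hat A=\kappa/v$, $P$ and $\sigma$ from $(v,u,\theta)$. With the same initial values, solve
\[
u^\sharp_t-Au^\sharp_{xx}=A_xu_x-P_x,\qquad
c_v\theta^\sharp_t-\hat A\theta^\sharp_{xx}=\hat A_x\theta_x+\sigma u_x .
\]
For $f\in\cY_T$, Sobolev's and H\"older's inequalities give
\[
\|f-f(0)\|_{L^\infty_{t,x}}+\|f_x\|_{L^2_tL^\infty_x}
+\Big\|\int_0^tf_x\dd s\Big\|_{L^\infty_tH^1_x}\le CT^{1/4}\|f\|_{\cY_T}.
\]
So for small $T$ the pair $(v,\theta)$ stays in a compact subset of $(0,\infty)^2$ determined by $N_0$. The right-hand sides then have $L^2_tL^2_x$ norm at most $C(R)T^{1/4}$.

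Now take two inputs at distance $d$ in $\cY_T$. The same inequality bounds the differences of their right-hand sides in $L^2_tL^2_x$, and the differences of $A$ and of $\hat A$ in $L^\infty$, by $C(R)T^{1/4}d$. Choose $R$ large and then $T$ small. The map $(u,\theta)\mapsto(u^\sharp,\theta^\sharp)$ is then a contraction of the ball, and its fixed point is the required solution. The same difference estimate, applied on successive short intervals, gives uniqueness.
\end{proof}

\noindent{\bf Step 1. Global existence.}
Let $[0,T^*)$ be the maximal existence interval. Lemmas \ref{L:lower}, \ref{L:v}, \ref{L:theta} and \ref{L:der} give \eqref{thm1} and \eqref{thm2} on $[0,T]$ for each $T<T^*$, with constants independent of $T$. Thus $(v,u,\theta)(T)$ satisfies \eqref{size} with a constant independent of $T$. By Lemma \ref{L:local}, the solution extends beyond each such $T$ by a fixed time. Hence $T^*=\infty$, and \eqref{thm1} and \eqref{thm2} hold.

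\medskip
\noindent{\bf Step 2. Large-time behavior.}
By \eqref{thm2}, the function $y(t)=\|(v_x,u_x,\theta_x)(t)\|^2$ is integrable on $(0,\infty)$, and so is
\[
\dot y=2\int(v_xu_{xx}-u_tu_{xx}-\theta_t\theta_{xx})\dd x .
\]
Therefore $y(t)\to0$. Since $\|(v-1,u,\theta-1)\|_\infty^4\le Cy$, \eqref{thm3} follows. This proves Theorem \ref{thm}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $y(v,\theta)=(1+\theta^{-(\alpha-1)_+})/v$, and let $y_0$ be the supremum in \eqref{crit}. Choose a smooth nondecreasing function $H$ with $H=1$ on $[0,y_0]$ and $H(y)=y/y_0$ for $y\ge2y_0$. Consider the modified coefficients
\[
\mu=\tilde\mu\theta^\alpha H(y),\qquad \kappa=\tilde\kappa\theta^\alpha H(y).
\]
They satisfy \eqref{H1}, because $H\ge1$, $yH'\le CH$ and $\theta|y_\theta|+v|y_v|\le2y$. For $\theta\ge1$ we have $1/v\le y\le2/v$, so \eqref{H2} holds with $\varepsilon=\min\{\alpha,2-\alpha\}$. For $\theta\le1$, the bound $H\ge cy$ gives $\mu\ge c\theta^{\min\{\alpha,1\}}/v\ge cP$, so \eqref{H3} holds.

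On $[0,T^*)$ the given solution also solves the modified system. By uniqueness it coincides there with the global solution provided by Theorem \ref{thm}, and it inherits the bounds \eqref{thm1} and \eqref{thm2}. Lemma \ref{L:local}, applied with the original coefficients, now forces $T^*=\infty$. The two solutions then agree for all time, which gives \eqref{thm3}.
\end{proof}

\end{document}
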